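# Intuitionistic Branching Time and Fixed Point Logics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Balbiani, Boudou, Diéguez and Fernández-Duque decided intuitionistic linear temporal logic by condensing each moment of a model to a small labelled tree. We use this idea to settle the decision problem for branching time and for fixed points. Over the class of all frames on which truth is monotone, intuitionistic CTL, CTL\*, ATL and ATL\* are decidable and have the effective finite model property. The result extends to the intuitionistic μ-calculus, provided that one pattern of alternation does not pass through an implication. It also holds for the alternation-free μ-calculus over the frames of FIK. The proviso cannot be dropped: the full μ-calculus is undecidable, even over posets with a single monotone function.

## 1 Introduction

An intuitionistic temporal logic describes a system whose states are ordered by the information they carry. Implication quantifies over better informed states, and the temporal operators follow the transitions. In verification a state usually has many successors, chosen by one or several agents. The standard specification languages are then CTL, ATL, their starred versions and the μ-calculus [3], and it is natural to ask whether these remain decidable on an intuitionistic base.

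Several lines of work approach this question:

- Balbiani, Boudou, Diéguez and Fernández-Duque [4] proved the effective finite model property for $\mathsf{ITL^e}$, the logic of 'next', 'until' and 'release' over posets with a monotone function.
- Intuitionistic versions of CTL and ATL were proposed in [10, 9]. These papers deal with semantics and model checking.
- Without fixed points, decidability is known for FIK [6, 13], LIK [7] and S4I [5]. More recently it was obtained for IK4 and IS4 [14, 18], whose frames obey a further confluence law that we do not impose.
- Fixed points have been added to intuitionistic logics of box-like modalities [1, 2, 22]. Pacheco [17] gives games and non-wellfounded proofs for a constructive μ-calculus with both modalities, and leaves decidability for future work.

We read the modalities classically and ask of a frame only that truth be monotone. Following the terminology of [4], we call such frames *expanding*. For a serial transition relation $R$ this amounts to two conditions going back to Božić and Došen [8]:

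1. if $w\le w'$ and $wRv$, then $w'Rv'$ for some $v'\ge v$ (*forward confluence*);
2. if $w\le w'$ and $w'Rv'$, then $wRv$ for some $v\le v'$ (*downward confluence*).

To our knowledge, decidability over these frames was open already for CTL, and for the μ-calculus it was open even in linear time.

We prove that validity is decidable for a class of *tame* sentences of the alternating-time μ-calculus (Theorem 1). This class covers ATL\* and all alternation-free sentences. We also treat frames satisfying only the first condition (Theorem 2). We then show that the simplest violation of tameness leads to undecidability (Theorem 3).

The idea that we take from [4] is that a monotone labelling changes only boundedly often along a chain. Each moment of a model can therefore be replaced by a tree of bounded size, and a monotone map in one direction suffices to attach it to the preceding moment.

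Such a replacement moves a point to another with the same label but a different future. In [4] the damage is controlled by protecting one eventuality at a time until it is fulfilled. That does not suffice for a property such as 'on some path, $p$ holds infinitely often'. We instead condense so that *every* orbit is moved only finitely many times. The preference for older siblings that achieves this is borrowed from Safra [20]. We also use ordinal ranks in the style of Streett and Emerson [21], the breakpoints of Miyano and Hayashi [16], and a voting construction from classical ATL [15].

### Layout

Section 2 defines the logics and their evaluation game. Section 3 proves two lemmas about finite trees, from which Section 4 derives the finite model property. Section 5 treats ATL\* and forward confluent frames, and Section 6 proves undecidability. Section 7 lists some questions.

## 2 Syntax and semantics

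Fix a finite, possibly empty, set $Ag$ of agents. Formulas are given by
$$\varphi::=p\mid\bot\mid X\mid\varphi\wedge\varphi\mid\varphi\vee\varphi\mid\varphi\to\varphi\mid\langle A\rangle\varphi\mid[A]\varphi\mid\mu X.\varphi\mid\nu X.\varphi,$$
where $A\subseteq Ag$. In $\mu X.\varphi$ and $\nu X.\varphi$, each free occurrence of $X$ in $\varphi$ must lie under a modality (*guardedness*) and within an even number of antecedents. A *sentence* has no free variables, and $\neg\varphi$ abbreviates $\varphi\to\bot$.

### 2.1 Expanding frames

**Definition 1.** A *frame* is a poset $(W,\le)$ with, for each $w\in W$, non-empty action sets $Act_i(w)$ for $i\in Ag$ and a function $out_w\colon\prod_i Act_i(w)\to W$. For $U\subseteq W$, let $\langle A\rangle U$ be the set of worlds at which $A$ has a joint action all of whose completions have their outcome in $U$. Let $[A]U=W\setminus\langle A\rangle(W\setminus U)$. The frame is *expanding* if all these operators map up-sets to up-sets.

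By duality, the operators of an expanding frame also preserve down-sets. Writing ${\uparrow}U$ and ${\downarrow}U$ for the upward and downward closures, we have:

- **(F1)** If $A\cap A'=\varnothing$, then $\langle A\rangle U\cap\langle A'\rangle U'\subseteq\langle A\cup A'\rangle(U\cap U')$.
- **(F2)** If $A\subseteq A'$ and $w\in\langle A\rangle U\cap[A']U'$, then $U\cap U'\ne\varnothing$.
- **(F3)** $[Ag]U=\langle\varnothing\rangle U$.
- **(F4)** Let $w\le w'$. If $w\in\langle A\rangle U$, then $w'\in\langle A\rangle{\uparrow}U$. If $w'\in\langle A\rangle U$, then $w\in\langle A\rangle{\downarrow}U$.

With one agent, expanding frames amount to serial relations satisfying the two conditions of the introduction. With no agents they are the *dynamic posets* $(W,\le,S)$ of [4], and both modalities are 'next', written $\bigcirc$. A frame is *uniform* if the action sets do not depend on $w$ and each map $w\mapsto out_w(a)$ is monotone. Uniform frames are expanding.

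A *model* is an expanding frame with an up-set $[\![p]\!]$ for each atom. We put $w\in[\![\theta\to\chi]\!]$ if every $w'\ge w$ in $[\![\theta]\!]$ is in $[\![\chi]\!]$. The other connectives and the fixed points have their classical meaning. All approximants of fixed points are up-sets, and hence so are all truth sets. A sentence is *falsifiable* if it fails at a world of some model, and *valid* otherwise. Note that $\varphi$ is satisfiable if and only if $\neg\varphi$ is falsifiable.

### 2.2 Tame sentences and the evaluation game

Let $\varphi$ be a sentence in which no variable is bound twice, and let $\Sigma$ be its set of subformula occurrences. Since we wish to falsify $\varphi$, we give it negative *sign*. Signs are reversed on passing to an antecedent and are otherwise inherited. A variable thus has the sign of its binder. A binder is *inductive* if it is a positive $\mu$ or a negative $\nu$, and *coinductive* otherwise.

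Draw an edge from each member of $\Sigma$ to its immediate subformulas, and from each variable to its binder. A *component* is a strongly connected component of this graph that contains a cycle.

**Definition 2.** A component is *simple* if none of its coinductive binders lies in the scope of one of its inductive binders. The sentence $\varphi$ is *tame* if every component containing an implication is simple.

Both $\varphi$ and $\neg\varphi$ are tame if implication is applied only to sentences, whatever the alternation depth. Both are also tame if $\varphi$ is *alternation-free*, meaning that no component has binders of both kinds.

Let $D(\psi)$ be $[\![\psi]\!]$ for positive $\psi\in\Sigma$ and its complement for negative $\psi$, with variables given the values of their binders. A *position* $(w,\psi)$ is *correct* if $w\in D(\psi)$. Defender and Challenger move from $(w,\psi)$ as follows.

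- At an atom or $\bot$ the play ends, and Defender wins if the position is correct.
- At a positive disjunction or a negative conjunction, Defender chooses an immediate subformula. In the other two cases Challenger does.
- From a binder the play passes to its body, and from a variable to its binder.
- At a positive implication, Challenger chooses a new world $w'\ge w$, and then Defender chooses an immediate subformula. At a negative implication the roles are exchanged.
- At a modal formula, let $O$ be its operator if it is positive and the dual operator if it is negative. Defender chooses $U$ with $w\in OU$. Challenger chooses $v\in U$, and the play passes to $v$ and the immediate subformula.

Defender wins an infinite play if the outermost binder visited infinitely often is coinductive. An infinite play eventually stays in one component, and by guardedness it has infinitely many modal moves.

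This is the usual parity game for the classical formula obtained by reading implication as a box for $\le$ and pushing negations inwards. We may therefore use the following standard fact [21, 12].

**Proposition 1.** *Defender has a positional strategy that wins from every correct position. She has no winning strategy from any other position.*

## 3 Combinatorics of strata

Throughout this section $W$ is an expanding frame.

**Definition 3.** A *stratum* $(T,\pi)$ is a finite tree $T$, with its root as least element, together with a monotone map $\pi\colon T\to W$. The children of each node are listed in some order. The *address* $ad(x)$ is the sequence of list positions leading from the root to $x$. Addresses are well-ordered first by length and then lexicographically.

### 3.1 Condensation with addresses

Let $\lambda$ be a monotone map from $W$ to the subsets of an $h$-element set. The *label* of a node $x$ is $\lambda(\pi x)$. Its *shape* is, recursively, the pair consisting of its label and the set of shapes of its children. A stratum is *$\lambda$-normal* if:

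- **(N1)** every child has a strictly larger label than its parent;
- **(N2)** distinct siblings have distinct shapes;
- **(N3)** whenever $w\ge\pi x$, some node $y\ge x$ has label $\lambda(w)$.

By (N1) the height is at most $h$. There are at most $s_i$ shapes of height at most $i$, where $s_0=2^h$ and $s_{i+1}=2^{h+s_i}$. By (N2), a normal stratum therefore has at most $Q(h)=(s_h+1)^h$ nodes.

The next lemma is the normalisation of [4], with the second item added.

**Lemma 1.** *For every stratum $(T,f)$ there are a $\lambda$-normal stratum $(T',\pi')$ and a monotone $g\colon T\to T'$ such that, for all $x\in T$:*

1. *$\lambda(\pi'gx)=\lambda(fx)$;*
2. *$ad(gx)\le ad(x)$, and if equality holds then $\pi'gx=fx$.*

*Proof.* Both properties are preserved under composition, so we proceed in three steps. In each step, surviving nodes keep their worlds.

*Saturation.* For each node $x$, and each label other than its own that occurs above its world, append to the list of $x$ a new child carrying such a world. Treat the new nodes in the same way. The process stops because labels increase. Now (N3) holds, and the old nodes have kept their addresses.

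*Contraction.* Send each node $x$ to the least $y\le x$ with the same label. This map is monotone, and its image, with the induced order, satisfies (N1). It also satisfies (N3), since the children appended to a surviving node survive. In the list of a surviving node, put first its surviving former children, in their old order, and then the remaining children.

If two nodes on the path from the root to $x$ have the same label, then the image of $x$ has a shorter address. Otherwise the whole path survives and no entry of the address increases. This gives item 2.

*Pruning.* Process the nodes from the leaves to the root. When a node is reached, the subtrees at its children already satisfy (N2). Two such subtrees with the same shape are thus isomorphic as unordered labelled trees. Delete the later one, map it to the earlier one by the isomorphism, and repeat.

The image of a deleted node has an address of the same length that is lexicographically smaller. No entry in the address of any other node increases. Shapes do not change, so (N1) and (N3) persist, and in the end (N2) holds. ∎

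### 3.2 Choosing outcomes monotonically

To move a stratum forward in time, we must choose outcomes for all its nodes at once.

**Lemma 2.** *Let $(T,\pi)$ be a stratum. Suppose that $\pi x_i\in\langle A_i\rangle U_i$ for $i=1,\dots,r$ and that $\pi z\in[A]V$, where the $A_i$ are pairwise disjoint subsets of $A$. Then there is a monotone $f\colon T\to W$ with $fx_i\in U_i$ for all $i$ and $fz\in V$.*

*Proof.* Regard $T$ as an undirected tree. Let $T_x$ be the set of nodes whose path to $z$ contains $x$, and let $A_x=\bigcup\{A_i: x_i\in T_x\}$. By recursion on $|T_x|$, put
$$K_x=\bigcap_{x_i=x}U_i\ \cap\ \bigcap_{y>x}{\downarrow}K_y\ \cap\ \bigcap_{y<x}{\uparrow}K_y,$$
where $y$ ranges over the neighbours of $x$ in $T_x$. Induction with (F4) and (F1) gives $\pi x\in\langle A_x\rangle K_x$.

By (F2) we can choose $fz\in K_z\cap V$. Once $fx\in K_x$ is chosen, the definition of $K_x$ supplies, for each neighbour $y\in T_x$, a value $fy\in K_y$ lying above or below $fx$ as required. ∎

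## 4 The finite model property

Fix a tame sentence $\varphi$ that fails at a world $w_0$ of a model $\mathfrak M$. We build a uniform countermodel whose strata have bounded size.

### 4.1 Ranks and labels

Let $B\subseteq\Sigma$ be the union of the components that contain an implication, with their coinductive binders removed. Defender loses every infinite play that stays in $B$.

For $\psi\in B$ and an ordinal $\alpha$ we define $D_\alpha(\psi)$ by recursion, writing $D_{<\alpha}$ for the union of the earlier stages. We put $w\in D_\alpha(\psi)$ if Defender can ensure that the position $(v,\chi)$ following $(w,\psi)$ is correct and, when $\chi\in B$, satisfies $v\in D_{<\alpha}(\chi)$. The *rank* of $(w,\psi)$ is the least such $\alpha$.

**Lemma 3.** *For $\psi\in B$, the position $(w,\psi)$ has a rank if and only if it is correct. The set $D_\alpha(\psi)$ is an up-set if $\psi$ is positive and a down-set if $\psi$ is negative.*

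*Proof.* A position with a rank is clearly correct. Conversely, the moves within $B$ allowed by Defender's winning strategy form a well-founded relation on the correct positions. Induction along this relation assigns ranks.

The second claim follows by induction on $\alpha$. For an implication it is immediate from the quantification over $w'\ge w$. All other moves preserve the sign, and unions, intersections and the modal operators preserve both up-sets and down-sets. ∎

Let $\sigma$ be a positional strategy that follows Proposition 1 outside $B$ and makes the moves witnessing the ranks inside $B$. It keeps positions correct and lowers the rank on moves within $B$. It also wins every play that starts at a correct position and avoids $B$.

Let $\kappa$ exceed all ranks. For $\alpha\le\kappa$, define $\lambda_\alpha(w)\subseteq\Sigma\times\{0,1\}$ to contain:

- $(\psi,0)$ if $w\in[\![\psi]\!]$;
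- $(\psi,1)$ if $\psi\in B$ is positive and $w\in D_{<\alpha}(\psi)$, or $\psi\in B$ is negative and $w\notin D_{<\alpha}(\psi)$.

By Lemma 3, $\lambda_\alpha$ is monotone. It records which positions at $w$ are correct and which have rank below $\alpha$. A $\lambda_\alpha$-normal stratum has at most $Q=Q(2|\Sigma|)$ nodes, which we take from $\{1,\dots,Q\}$.

### 4.2 A countermodel with bounded strata

Identify $I=\{1,\dots,Q\}\times\Sigma$ with a cyclic group. In the new model, an action consists of a *vote* in $I\cup\{*\}$ and a *number* in $I$. Let $P$ be the finite set of action profiles.

For each $t\in P^*$ we define a *budget* $\alpha_t\le\kappa$ and a $\lambda_{\alpha_t}$-normal stratum $(T_t,\pi_t)$. For the empty word, the budget is $\kappa$ and the stratum comes from applying Lemma 1 to the single world $w_0$.

Suppose that $t$ has been treated. Let $(x,\psi)\in I$, where $x\in T_t$, $\psi$ is modal and $(\pi_tx,\psi)$ is correct. Here $\sigma$ chooses a set $U$, and the rules require either $\pi_tx\in\langle A\rangle U$ or $\pi_tx\in[A]U$. Accordingly we call $(x,\psi)$ an *existential* or a *universal demand*, with coalition $A$ and target $U$. Using (F3), we count a universal demand with coalition $Ag$ as an existential demand with coalition $\varnothing$.

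Under a profile $a\in P$:

- an existential demand $i$ is *active* if all members of its coalition vote $i$;
- a universal demand $i$ is *active* if all agents outside its coalition vote $*$ and the numbers of all agents sum to $i$.

The active existential demands have pairwise disjoint coalitions. At most one universal demand is active, and its coalition contains those of the active existential demands. Lemma 2 therefore gives a monotone $f_{t,a}\colon T_t\to W$ sending the node of each active demand into its target. If no universal demand is active, we apply the lemma with $A=Ag$ and $V=W$.

Let $\alpha_{ta}$ be the largest rank below $\alpha_t$ of a position $(\pi_tx,\psi)$ with $x\in T_t$ and $\psi\in B$. If there is none, let $\alpha_{ta}=\kappa$. Apply Lemma 1 to $(T_t,f_{t,a})$ and $\lambda_{\alpha_{ta}}$ to obtain $(T_{ta},\pi_{ta})$ and $g_{t,a}\colon T_t\to T_{ta}$.

The model $\mathfrak N$ has worlds $(t,x)$ with $x\in T_t$, ordered as the disjoint union of the trees. The atoms true at $(t,x)$ are those true at $\pi_tx$, and
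$$out_{(t,x)}(a)=(ta,g_{t,a}x).$$
This model is uniform.

**Lemma 4.** *The sentence $\varphi$ fails in the first stratum of $\mathfrak N$.*

*Proof.* The *shadow* of a position $((t,x),\psi)$ is $(\pi_tx,\psi)$. Defender starts with $\varphi$ at the image of $w_0$. She keeps the shadow correct by copying $\sigma$, with two adjustments.

At a negative implication, $\sigma$ proposes some $w'\ge\pi_tx$. By (N3), she can choose a node $y\ge x$ with label $\lambda_{\alpha_t}(w')$.

At a modal formula $\psi$, she chooses the set of outcomes of the profiles under which $(x,\psi)$ is active. This is legal for an existential demand, since its coalition can activate it by voting for it. It is legal for a universal demand too: whatever its coalition does, the other agents, of whom there is at least one, can vote $*$ and adjust the sum. If Challenger picks $(ta,g_{t,a}x)$, then $f_{t,a}x$ lies in the target. By Lemma 1(1), the new shadow is correct.

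Defender thus wins all finite plays. Consider an infinite play and the component in which it eventually stays.

*Case 1: the component has no implication.* From some point on, the node changes only through the maps $g_{t,a}$. By Lemma 1(2) its address does not increase, so it is eventually constant. From then on $\pi_{ta}g_{t,a}x=f_{t,a}x$ at every modal move. The shadows then form a play in $\mathfrak M$ that starts at a correct position, follows $\sigma$ and avoids $B$. Defender wins that play, and hence this one.

*Case 2: the component has an implication.* The component is simple, so it suffices to show that the play visits coinductive binders infinitely often. Suppose instead that it eventually stays in $B$.

Call a position in stratum $t$ *urgent* if its shadow has rank below $\alpha_t$. Moves within $B$ preserve urgency. For a non-modal move, this holds because $\sigma$ lowers ranks and the first adjustment preserves $\lambda_{\alpha_t}$. For a modal move from an urgent position of rank $\rho$, we have
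$$\rho\le\alpha_{ta}<\alpha_t.$$
The subformula has rank below $\rho$ at $f_{t,a}x$, so the next position is urgent by Lemma 1(1).

At each modal move the budget either decreases or becomes $\kappa$. It therefore equals $\kappa$ at some time after the play has entered $B$ for good. The position at that time is urgent, and so are all later ones. But then the budget decreases at every later modal move, which is impossible.

Defender wins in both cases, and Proposition 1 applies. ∎

**Theorem 1.** *Validity of tame sentences over expanding frames is decidable. Every falsifiable tame sentence fails in a finite uniform model whose size is bounded by a computable function of the sentence and $Ag$.*

*Proof.* Consider uniform models indexed by $P^*$, as above, whose strata are posets on subsets of $\{1,\dots,Q\}$. Such a model is coded by a labelling of $P^*$ over a finite alphabet. The label of $t$ gives its poset, the valuation of the atoms of $\varphi$, and the maps $g_{t,a}$.

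A set of worlds is a $Q$-tuple of subsets of $P^*$. Hence we can compute a monadic second-order sentence saying that a labelling codes a uniform model in whose first stratum $\varphi$ fails. By Lemma 4, this sentence is satisfiable if and only if $\varphi$ is falsifiable. By Rabin's theorems [19], we can decide whether it is satisfiable and, if so, compute a solution with finitely many distinct subtrees.

Identify the strata at nodes with equal subtrees. The result is a finite uniform model. The quotient map is an isomorphism on each stratum and commutes with outcomes. Taking preimages therefore commutes with all connectives and with the approximation of fixed points, so $\varphi$ fails in the quotient. ∎

## 5 Branching time and forward confluent frames

### 5.1 CTL\* and ATL\*

The state formulas of intuitionistic ATL\* are built from atoms and $\bot$ using $\wedge$, $\vee$, $\to$, $\langle\!\langle A\rangle\!\rangle\gamma$ and $[\![A]\!]\gamma$. Here $\gamma$ is a path formula, built from state formulas using $\wedge$, $\vee$, 'next', 'until' and 'release'.

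The formula $\langle\!\langle A\rangle\!\rangle\gamma$ says that $A$ has a perfect-recall strategy all of whose outcomes satisfy $\gamma$. The formula $[\![A]\!]\gamma$ says that every strategy of $A$ has an outcome satisfying $\gamma$. CTL\* is the one-agent case, and ATL and CTL are the usual fragments.

**Corollary 1.** *Over expanding frames, intuitionistic CTL, CTL\*, ATL and ATL\* have the effective finite model property, and their validity and satisfiability problems are decidable.*

*Proof.* We adapt the classical translation into the μ-calculus (cf. [3]) so as to avoid negation. Let $\gamma$ be built from state formulas $\theta_1,\dots,\theta_r$, already translated. It defines an $\omega$-regular language over the subsets of $\{1,\dots,r\}$, and this language is closed under enlarging letters. Take a deterministic parity automaton for it, with transition function $\delta$, and form the equations
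$$X_q=\bigvee_{E\subseteq\{1,\dots,r\}}\Big(\bigwedge_{i\in E}\theta_i\wedge\langle A\rangle X_{\delta(q,E)}\Big),$$
with fixed points nested according to the priorities of the states.

In the associated game, Defender plays for $A$ and announces at each step some of the true $\theta_i$. She wins if the announced word is accepted. By the closure property she may as well announce all of them, so the variable of the initial state defines $\langle\!\langle A\rangle\!\rangle\gamma$. By determinacy, the same equations with $[A]$ define $[\![A]\!]\gamma$.

Unfolding the equations gives a guarded sentence in which implication is applied only to sentences. Theorem 1 applies to this sentence and to its negation. ∎

### 5.2 Forward confluent frames

The logic FIK [6] is interpreted on posets with any forward confluent relation $R$, by
$$\Diamond U=\{w: R[w]\cap U\ne\varnothing\},\qquad \Box U=\{w: R[{\uparrow}w]\subseteq U\}.$$
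Both operators preserve up-sets, so we may use them in place of the coalition modalities. In the game, a move at $\Diamond$ chooses an $R$-successor, and a move at $\Box$ chooses an $R$-successor of some $w'\ge w$. Defender moves at positive diamonds and negative boxes, and Challenger moves at the others.

**Theorem 2.** *Over forward confluent frames, validity is decidable for sentences all of whose components are simple, and in particular for alternation-free sentences. These sentences have the effective finite model property.*

*Proof.* Let $B$ be the union of all components, with the coinductive binders removed. Define ranks, $\sigma$ and $\lambda_\alpha$ as in Section 4.1. Lemma 3 holds with the same proof, and Lemma 1 uses only the order.

Call a stratum *reduced* if it satisfies (N1) and (N2) for $\lambda_\alpha$. Let $\lambda^*_\alpha(w)$ consist of $\lambda_\alpha(w)$ and of those $\lambda_\alpha$-shapes of height at most $2|\Sigma|$ that are not the root shape of a reduced stratum with image in ${\uparrow}w$. This is a monotone labelling by subsets of a set of computable size.

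*Claim.* If $(T,\pi)$ is a stratum and $\lambda^*_\alpha(\pi y)=\lambda^*_\alpha(w)$, then there is a monotone map $\pi'$ on the subtree at $y$ with $\pi'y=w$ and $\lambda_\alpha\pi'=\lambda_\alpha\pi$.

Indeed, contraction and pruning map this subtree to a reduced stratum with image in ${\uparrow}\pi y$. Some reduced stratum of the same shape, hence isomorphic to it, has its image in ${\uparrow}w$. Its root has label $\lambda_\alpha(w)$ and can be reassigned to $w$. This proves the claim.

Now build a tree of $\lambda^*_\alpha$-normal strata, starting as before. A stratum $(T,\pi)$ with budget $\alpha$ gets one successor for each pair $(x,\psi)$ such that $(\pi x,\psi)$ is a correct modal position of Defender. There $\sigma$ chooses $w\ge\pi x$ and $v\in R[w]$. Take $y\ge x$ with label $\lambda^*_\alpha(w)$, where $w=\pi x$ and $y=x$ for a diamond. Take $\pi'$ from the claim. Forward confluence gives a monotone $f$ on the subtree at $y$ with $fy=v$ and $\pi'z\mathrel Rfz$ for all $z\ge y$.

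The new budget $\beta$ is the largest rank below $\alpha$ of a position at a world in the image of $\pi$ or $\pi'$, or $\kappa$ if there is none. Apply Lemma 1 to $f$ and $\lambda^*_\beta$, and draw an $R$-edge from each $z\ge y$ to $gz$. Since $g$ is monotone and its domain is an up-set, the resulting frame is forward confluent.

Defender plays as in Lemma 4, using the edge from $y$ to $gy$ at $(x,\psi)$. Suppose that Challenger uses an edge from $z$ to $gz$. His modal formula is correct at $\pi z$, using monotonicity in the case of a box, and so it is correct at $\pi'z$. If the position was urgent, its rank at $\pi'z$ is likewise below $\alpha$, and hence at most $\beta$. Moreover, $fz$ is a legal move from $\pi'z$.

Thus all moves preserve correctness, moves within $B$ preserve urgency, and modal moves from urgent positions lower the budget. Case 2 of Lemma 4 now covers every component. The strata have bounded size and boundedly many successors, so we conclude as in Theorem 1, coding absent successors by empty strata. ∎

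## 6 Undecidability of the full μ-calculus

We work first over dynamic posets. 'Until' $\mathsf U$, 'release' $\mathsf R$ and 'henceforth' are defined by their usual fixed points. Time will be divided into rounds, and a sentence that is not tame will force words to be copied from each round to the next. Copying at two speeds lets us compare the letters at positions $i$ and $\lfloor i/2\rfloor$. That doubling leads to undecidability is an old observation [11], which we need in the following form.

An *instance* consists of a finite set $\Gamma$ with $|\Gamma|\ge3$, subsets $\Gamma_0,\Gamma_1\subseteq\Gamma$, and a set $C$ of triples $(u,v,v')\in\Gamma^3$ with $v\ne v'$. A *solution* is a word $u_1\dots u_L$ with $u_1\in\Gamma_0$, $u_L\in\Gamma_1$ and
$$(u_{\lfloor i/2\rfloor},u_{i-1},u_i)\in C\qquad(2\le i\le L).$$

**Lemma 5.** *The halting problem reduces to the existence of a solution.*

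*Proof.* Read the positions as the nodes of the binary tree in breadth-first order, so that $\lfloor i/2\rfloor$ is the parent of $i$. Define the *cells* to be the last nodes of the rows and the left children of cells. Row $t$ then has $t+1$ cells, namely the left children of the cells of row $t-1$ and one new cell.

The constraints can force each letter to record the parity of its position, whether it is first or last in its row, and whether it is a cell. Parity makes adjacent letters distinct. Put a Wang tile on each cell, and let every other node repeat the tile of its left neighbour. Then $C$ can impose horizontal and vertical matching, the boundary colours of the rows, and a blank tape symbol for each new cell.

With the usual tiles for a Turing machine, row $t$ describes its configuration at time $t$ on empty input. Pass along each row a flag recording whether the halting state has occurred, and let $\Gamma_1$ consist of the flagged letters that end a row. ∎

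### 6.1 Copying a word

Given a world $w_0$ of a dynamic poset, we may pass to the pairs $(t,w)$ with $w\ge S^tw_0$. These are ordered within each *time* $t$, and $S(t,w)=(t+1,Sw)$. Truth is preserved, and a sentence that holds henceforth at $w_0$ now holds everywhere.

Suppose that $e\vee\neg e$ holds everywhere, so that the atom $e$ depends only on time, and that $e$ holds infinitely often. Time then splits into *rounds* $0,1,2,\dots$, each ending at an occurrence of $e$. The *index* of a time is its distance to the end of its round. The formula
$$\mathsf N\psi:=e\mathrel{\mathsf R}\big(\neg e\vee\bigcirc(e\mathrel{\mathsf R}\psi)\big)$$
says that $\psi$ holds on the orbit of the current world throughout the next round.

**Definition 4.** A *track* consists of such an atom $e$, a finite set $\Delta$ of colours with atoms $c_a$ for $a\in\Delta$, and sets $nx(a)\subseteq\Delta$. We require that $|nx(a)|\ge2$, and that $nx(a)\subseteq nx(a')$ only if $a=a'$. With $k=\bigvee_a c_a$, the axioms of the track are:

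- **(T1)** $\neg(c_a\wedge c_b)$ for $a\ne b$;
- **(T2)** $c_a\to e\vee\bigcirc\neg c_b$ for $b\notin nx(a)$;
- **(T3)** $e\to\bigcirc k$;
- **(T4)** $\Theta:=\mu X.\nu Y.\,\mathsf N\big((k\vee(k\to Y))\wedge(e\vee k\vee\bigcirc(k\to X))\big)$.

Assume that these axioms hold everywhere. A world is *coloured* if it satisfies $k$. There is a *jump* from $x$ to $y$ if $y$ is coloured and lies above an uncoloured point $z$ of the orbit of $x$ in the next round. The jump is *late* if the point before $z$ on that orbit is in the same round as $z$ and is also uncoloured.

Let $\Theta_\alpha$ be the value of the subformula $\nu Y\dots$ when $X$ is interpreted as $\bigcup_{\beta<\alpha}\Theta_\beta$.

**Lemma 6.** *A sequence of consecutive jumps contains only finitely many late ones.*

*Proof.* Every world lies in some $\Theta_\alpha$. Let $x\in\Theta_\alpha$ jump to $y$. The first conjunct under $\mathsf N$, evaluated at $z$, gives $y\in\Theta_\alpha$. If the jump is late, the second conjunct, evaluated at the point before $z$, gives $y\in\Theta_\beta$ for some $\beta<\alpha$. ∎

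A *seed* is a coloured world at the end of a round. A *seed tree* is a tree of seeds with the following property. The children of a seed $s$ of colour $a$ lie at the end of the next round, above the orbit of $s$, and their set of colours is $nx(a)$. We count each node among its own descendants.

For a seed $s$ in round $n$, let $s[j]$ be the point of its orbit at index $j$ of round $n+j$, if that round is long enough. Call $s$ *$i$-faithful* if, for all $j\le i$, the point $s[j]$ exists and has the colour of $s$.

**Lemma 7.** *For every $i$, each node of a seed tree has a descendant all of whose descendants are $i$-faithful.*

*Proof.* Every seed is $0$-faithful. For the induction step, pass to a subtree in which all seeds are $i$-faithful. Let $s$ be one of them, of colour $a$ and in round $n$.

For the children $s'$ of $s$, the worlds $s'[i]$ lie at index $i$ of round $n+i+1$. They are all above the point $z$ of the orbit of $s$ at that time, and their colours make up $nx(a)$. Since there are at least two such colours, $z$ is uncoloured by (T1). So there is a jump from $s[i]$ to each $s'[i]$.

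By (T3), $z$ is not first in its round, so $s[i+1]$ exists. If it has a colour $a'$, then (T2) gives $nx(a)\subseteq nx(a')$, whence $a'=a$. Consequently, either $s$ is $(i+1)$-faithful or the jumps from $s[i]$ to the worlds $s'[i]$ are late.

If every node of the subtree had a descendant that is not $(i+1)$-faithful, some branch would contain infinitely many such seeds. This contradicts Lemma 6. ∎

### 6.2 The reduction

Fix an instance. We use two tracks, with atoms $e_1,c^1_d$ and $e_2,c^2_b$. The first has colours $\mathbb Z_3\times\Gamma\times\{0,1\}$, with
$$nx(a,b,0)=\{(a',b,1):a'\ne a\},\qquad nx(a,b,1)=\{(a',b',0):a'\ne a,\ b'\ne b\}.$$
The second has colours $\Gamma$, with $nx(b)=\Gamma\setminus\{b\}$. Both meet the requirements of Definition 4.

Let $m_u$ be the disjunction of the atoms $c^1_d$ for which $d$ has middle component $u$. Put
$$\mathit{Step}:=\neg e_1\wedge\bigvee_{(u,v,v')\in C}(m_u\wedge\bigcirc c^2_v\wedge c^2_{v'}),$$
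$$\mathit{Sol}:=\Big(\bigvee_{v\in\Gamma_1}c^2_v\Big)\wedge\Big(\mathit{Step}\mathrel{\mathsf U}\big(\neg e_1\wedge\bigcirc e_2\wedge\bigvee_{v\in\Gamma_0}c^2_v\big)\Big).$$

Fix a colour $d_0$ of the first track with last component $0$. Let $\Phi$ be the conjunction of the following.

1. An LTL formula saying that $e_1$ and $e_2$ are always decided, that $e_1$ holds infinitely often, and that $e_2$ holds exactly at the second, fourth, … occurrences of $e_1$. Thus round $q$ of the second track consists of rounds $2q$ and $2q+1$ of the first.
2. The formula $\neg e_1\mathrel{\mathsf U}(e_1\wedge c^1_{d_0})$.
3. Henceforth, the axioms of both tracks.
4. Henceforth, $\neg\big(e_1\wedge c^1_d\wedge\mathsf N(\neg e_1\vee\neg c^1_{d'})\big)$ for all $d'\in nx(d)$, where $\mathsf N$ refers to $e_1$.
5. Henceforth, $e_2\wedge c^1_{(a,b,1)}\to c^2_b$ for all $a,b$.
6. Henceforth, $\neg\mathit{Sol}$.

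**Lemma 8.** *If the instance has no solution, then $\Phi$ is satisfiable.*

*Proof.* Give round $n$ of the first track length $n+2$. Extend $d_0$ backwards to a fixed sequence $(d_j)_{j\le0}$ with $d_{j+1}\in nx(d_j)$.

The worlds are the pairs $(t,d_1\dots d_p)$, where the word continues this sequence according to $nx$, and $0\le p\le n$ for the round $n$ containing $t$. Worlds at the same time are ordered by prefix. The function $S$ increments $t$ and keeps the word.

At index $i$ of round $n$, a world has colour $d_{n-i}$ on the first track if $n-i\le p$, and is uncoloured otherwise. Write $b_j$ for the middle component of $d_{2j}$. At index $i$ of round $q$ of the second track, a world has colour $b_{q-i}$ if $2(q-i)\le p$, and is uncoloured otherwise.

Conjuncts 1, 2 and 5 and the axioms (T1)–(T3) follow directly. For conjunct 4, a world coloured at the end of round $n$ has $p=n$. In the next round its word can be extended by any member of $nx(d_n)$.

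For (T4), define the *deficit* of a world to be $n-p$ on the first track and $q-\lfloor p/2\rfloor$ on the second. A world is uncoloured exactly when its index is smaller than its deficit. Suppose that a world has deficit at most $r$. Its orbit has deficit at most $r+1$ in the next round, so there it is uncoloured only at indices $i\le r$. A coloured world at such an index has deficit at most $r$, and a coloured world at index $i-1$ has deficit below $r$.

By induction on $r$, the worlds of deficit at most $r$ therefore form a post-fixed point of the operator defining $\Theta_r$. Hence $\Theta$ holds everywhere.

Finally, suppose that $\mathit{Sol}$ holds at some world. The times up to the fulfilment of its 'until' have indices $L,\dots,1$ in some round $2q+1$. Put $u_i=b_{q-i}$. At index $i$ the second track shows $u_i$, and the middle component on the first track is $u_{\lfloor i/2\rfloor}$. So $u_1\dots u_L$ is a solution, contrary to the hypothesis. This proves conjunct 6. ∎

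**Lemma 9.** *If the instance has a solution, then $\Phi$ is unsatisfiable.*

*Proof.* Let $u_1\dots u_L$ be a solution, and suppose that $\Phi$ has a model. Conjuncts 2 and 4 give a seed tree for the first track whose nodes of depth $n$ lie at the end of round $n$. By conjunct 5, the descendants of odd depth of any node of odd depth form a seed tree for the second track.

Apply Lemma 7 to the first track and then to the second. We obtain a subtree in which all nodes are $L$-faithful for the first track and all nodes of odd depth are $L$-faithful for the second.

Along a branch $(s_n)$, indexed by depth, the seeds $s_{2j}$ and $s_{2j+1}$ share a middle component $b_j$. The only restriction on these components is $b_{j+1}\ne b_j$. Since adjacent letters of the solution differ and $|\Gamma|\ge3$, we can choose a branch and a number $q$ such that $s_{2(q-L)}$ is in the subtree and $b_{q-i}=u_i$ for $1\le i\le L$.

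Consider the orbit of $s_{2q}$ during round $2q+1$, and let $1\le i\le L$. The world $s_{2q+1-i}[i]$, taken for the first track, lies at index $i$ of this round and below this orbit. So at index $i$ the orbit has a colour with middle component $b_{q-\lfloor i/2\rfloor}$.

The world $s_{2(q-i)+1}[i]$, taken for the second track, lies at the same time and also below the orbit. So the orbit satisfies $c^2_{u_i}$ at index $i$. Hence $\mathit{Sol}$ holds at index $L$, contradicting conjunct 6. ∎

**Theorem 3.** *For every finite set $Ag$, including the empty set, the intuitionistic μ-calculus over expanding frames is undecidable and lacks the finite model property.*

*Proof.* By Lemmas 8 and 9, $\neg\Phi$ is valid over dynamic posets if and only if the instance has a solution.

For general $Ag$, replace each positive $\bigcirc$ in $\neg\Phi$ by $\langle\varnothing\rangle$ and each negative one by $[\varnothing]$. A dynamic poset falsifying $\neg\Phi$ falsifies the new sentence when every agent is given one action.

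Conversely, suppose that an expanding model falsifies the new sentence. Its relation $R$ of being an outcome is serial, and it is forward confluent because $[\varnothing]$ preserves up-sets. Order the finite sequences $w_1\le\dots\le w_r$, with $r\ge1$, by prefix, and give each the atoms of its last entry. By recursion on $r$, choose $S(w_1\dots w_r)=v_1\dots v_r$ extending $S(w_1\dots w_{r-1})$, with $w_iRv_i$ for all $i$.

This is a dynamic poset. Defender's winning strategy lifts to it along last entries, because at a modal position her set must contain every $R$-successor. So $\neg\Phi$ fails in it.

By Lemma 5, the halting problem thus reduces to validity. Under the finite model property the falsifiable sentences would be recursively enumerable, and hence so would the non-halting machines. ∎

## 7 Conclusions

Condensation extends from linear time to branching time and games, and it can be made to respect parity conditions along every orbit. This decides the intuitionistic versions of the standard branching time logics over expanding frames.

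The restriction in Theorem 1 reflects the logic and not only the method. The sentence $\neg\Phi$ fails to be tame solely through its two copies of $\Theta$. Each has a single least fixed point enclosing greatest fixed points, and no variable occurs in an antecedent.

Our decision procedures are non-elementary, and we have not proved matching lower bounds. On the negative side, Theorem 3 shows only that validity is $\Sigma^0_1$-hard.

**Question 1.** Are the valid sentences of the full μ-calculus over expanding frames recursively enumerable?

In Corollary 1, implication connects state formulas. It can also be interpreted on paths, ordered pointwise.

**Question 2.** Is intuitionistic CTL\* still decidable when path formulas may contain implications?
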